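\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newcommand{\Co}{\mathbb C}
\newcommand{\Rl}{\mathbb R}
\newcommand{\Di}{\mathbb D}
\newcommand{\Or}{{\cal O}_{r}}
\newcommand{\Bb}{\overline{B}_{c}(0,1)}
\title{SHARP REMEZ INEQUALITIES FOR MULTIVALENT ANALYTIC FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We find the best constants in the Remez and Brudnyi--Ganzburg inequalities for holomorphic functions of given valency in a ball of $\Co^{n}$. The extremal functions are Chebyshev polynomials composed with the Koebe function. The proof rests on a sharp distortion theorem for mean $p$-valent functions with arbitrary zeros.
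\end{abstract}

\section{Introduction.}
{\bf 1.1.}
A polynomial of degree $k$ which is bounded by $1$ on part of a convex set is bounded on the whole set by a value of the Chebyshev polynomial $T_{k}$. For measurable subsets of an interval this is the theorem of Remez [R]. In several variables it reads as follows [BG].

\smallskip\noindent
{\bf Brudnyi--Ganzburg inequality.} {\em Let $\omega$ be a subset of positive measure of a convex body $V\subset\Rl^{m}$, and put $\beta=(1-|\omega|/|V|)^{1/m}$. Then every real polynomial $P$ of degree at most $k$ satisfies}
\begin{equation}\label{bg}
\sup_{V}|P|\leq T_{k}\left(\frac{1+\beta}{1-\beta}\right)\sup_{\omega}|P| .
\end{equation}

A.~Brudnyi [Br] showed that for analytic functions the valency can take the place of the degree. Let $\Or$, $r>1$, be the space of functions holomorphic in the Euclidean ball $B_{c}(0,r)\subset\Co^{n}$. Let $v_{f}(t)$ be the supremum of the valencies of the restrictions of $f$ to the disks $l\cap B_{c}(0,t)$, where $l$ runs over complex affine lines. By Theorem 1.1 and Proposition 1.7 of [Br], $v_{f}(t)$ is finite for $t<r$, and
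\begin{equation}\label{br}
\sup_{I}|f|\leq\left(\frac{4|I|}{|\omega|}\right)^{d}\sup_{\omega}|f|
\end{equation}
for all real intervals $I\subset B_{c}(0,1)$ and all measurable $\omega\subset I$, where $d$ is at most $v_{f}(\frac{1+r}{2})$ times an unspecified constant depending on $r$. The least $d$ for which (\ref{br}) holds is the {\em Chebyshev degree} of $f$. We denote it by $d_{f}$.

Later work made inequalities of this type more explicit. Nazarov, Sodin and Volberg [NSV2] gave an exponent in terms of the growth of $f$. Yomdin [Y] and Friedland and Yomdin [FY] obtained explicit constants, with exponent equal to the number $s$ of zeros. They assume that $f$ is $(s,p)$-valent, that is, that $f-P$ has at most $p$ zeros for every polynomial $P$ of degree at most $s$. Friedland [F] recently derived a Remez inequality from growth conditions on disks. These results do not determine the best constants.

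In this paper we prove the exact analogue of (\ref{bg}) for functions of given valency. It is sharp for every valency, every $r$, every dimension and every value of $|\omega|/|V|$. Moreover, the valency has to be bounded only on average.

\medskip
{\bf 1.2. A sharp Chebyshev inequality.}
Let $g$ be a nonconstant holomorphic function in a disk, and let $n(w)$ be the number of roots of $g=w$, counted with multiplicity. Then $g$ is called (circumferentially) {\em mean $p$-valent} if
$$
\frac{1}{2\pi}\int_{0}^{2\pi}n(Re^{i\psi})\,d\psi\leq p\qquad\mbox{for all }R>0 ;
$$
see [H, Ch.~5]. Here $p$ need not be an integer. We regard constants as mean $p$-valent for every $p\geq 0$.
\begin{Def}
For $f\in\Or$ and $0<t\leq r$, the mean valency $p_{f}(t)\in[0,\infty]$ is the infimum of those $p$ for which the restriction of $f$ to every disk $l\cap B_{c}(0,t)$ is mean $p$-valent.
\end{Def}
Clearly $p_{f}(t)\leq v_{f}(t)$. Put
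\begin{equation}\label{phi}
\varphi_{r}(\tau)=\frac{(r+1)^{2}}{r^{2}+1}\cdot\frac{\tau(r^{2}-1+2\tau)}{(r-1+2\tau)^{2}},\qquad
\xi_{r}(\tau)=\frac{1+\varphi_{r}(\tau)}{1-\varphi_{r}(\tau)} .
\end{equation}
The function $\varphi_{r}$ increases from $0$ to $1$ on $[0,1]$, and $\varphi_{r}(\tau)\to\tau$ as $r\to\infty$. For $p>0$ and $\xi\geq1$ put
$$
\Theta_{p}(\xi)=\begin{cases}T_{p}(\xi)&\mbox{if $p$ is an integer,}\\
(\xi+\sqrt{\xi^{2}-1})^{p}&\mbox{otherwise.}\end{cases}
$$
In both cases $\Theta_{p}(\xi)\leq(\xi+\sqrt{\xi^{2}-1})^{p}$. Throughout the paper $0<p<\infty$.

\begin{Th}\label{main}
Let $f\in\Or$ and $p_{f}(r)\leq p$. Let $I\subset\Bb$ be a real interval, and let $\omega\subset I$ be measurable with $\lambda=|\omega|/|I|\in(0,1)$. Then
\begin{equation}\label{sharp}
\sup_{I}|f|\leq\Theta_{p}\bigl(\xi_{r}(1-\lambda)\bigr)\sup_{\omega}|f| .
\end{equation}
For every integer $p$ and all $n,r,\lambda$ there are $I$, $\omega$ and $f\not\equiv0$ with $v_{f}(r)\leq p$ for which equality holds.
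\end{Th}

Set
$$
A(r)=\frac{(r+1)(r^{2}+1)}{(r-1)^{3}} .
$$
\begin{Cor}\label{simple}
Under the same assumptions,
$$
\sup_{I}|f|\leq\left(\frac{4A(r)|I|}{|\omega|}\right)^{p}\sup_{\omega}|f| .
$$
If $p$ is an integer, the right-hand side may be multiplied by $1/2$, and the resulting constant is the best possible.
\end{Cor}

We also obtain the best constant in the estimate of the Chebyshev degree from [Br], together with a converse. Define
$$
c(r)=\sup_{0<\lambda<1}\frac{\operatorname{arccosh}\xi_{r}(1-\lambda)}{\log(4/\lambda)} .
$$
\begin{Prop}\label{degree}
(a) For $f\in\Or$ and $0<t<1$,
$$
\frac{1-t}{7}\,p_{f}(t)\leq d_{f}\leq c(r)\,p_{f}(r) .
$$
(b) The constant $c(r)$ cannot be decreased, even if $p_{f}(r)$ is replaced by $v_{f}(r)$ and only polynomials $f$ are considered. In particular, the best constant in {\rm [Br, Proposition 1.7]} is $c(\frac{1+r}{2})$.\\
(c) We have $1\leq c(r)\leq1+\log_{4}A(r)$, and $c(r)\sim\log_{2}\frac{1}{r-1}$ as $r\to1$.
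\end{Prop}
The lower bound in (a) fails for the ordinary valency. Indeed, $f(z)=1+\varepsilon z^{N}$ has valency $N$, while $p_{f}(r)\leq\frac{N}{\pi}\arcsin(\varepsilon r^{N})$ for small $\varepsilon>0$. Hence $d_{f}\to0$ as $\varepsilon\to0$.

These results come from the following theorem in the unit disk $\Di$. Note that a mean $p$-valent function $g\not\equiv0$ has at most $p$ zeros. Indeed, by Rouch\'e's theorem, if $g$ has $s$ zeros then it takes every small value at least $s$ times.
\begin{Th}\label{dist}
Let $g\not\equiv0$ be mean $p$-valent in $\Di$. Let $a_{1},\dots,a_{s}$ be its zeros, listed with multiplicity, and let $\rho_{j}=|a_{j}|$. Put
$$
h(z)=g(z)\prod_{j=1}^{s}\frac{1-\bar a_{j}z}{z-a_{j}},\qquad
H(z)=\frac{(1+z)^{2(p-s)}}{(1-z)^{2p}}\prod_{j=1}^{s}(1+\rho_{j}z)^{2} .
$$
Then
\begin{equation}\label{hay}
H(-|z|)\leq\left|\frac{h(z)}{h(0)}\right|\leq H(|z|)\qquad(z\in\Di).
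\end{equation}
For every integer $p$, every $s\leq p$ and all $\rho_{j}\in[0,1)$, both bounds are attained by a $p$-valent function.
\end{Th}
The case $s=0$, and the case of a zero of order $p$ at the origin, are Hayman's Theorems 5.1 and 5.3 in [H]. Dubinin [D1], [D2] proved further sharp results in these two cases, and under Montel's normalization, by symmetrization on the Riemann surface of the inverse of a Chebyshev polynomial. Yomdin [Y, Section 3] raised the problem of treating zeros in general position. He asked whether $(s,p)$-valency is really needed for this, and the question is repeated in [FY, Section 3]. Theorem \ref{dist} shows that mean $p$-valency suffices, once the zeros are divided out by a Blaschke product rather than by a polynomial.

Our tool is the star function of Baernstein, who introduced the method of comparing it with a harmonic function and applied it to univalent functions in [Ba]. See also [L] for univalent meromorphic functions with a zero of prescribed modulus. The observation which drives our proof is that mean $p$-valency gives a Neumann boundary inequality for the star function of $\log|g|$, wherever the zeros lie.

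\medskip
{\bf 1.3.} We now pass to convex bodies. Below, $V\subset\Bb$ is a compact convex set of real dimension $m$, $1\leq m\leq2n$, and $|\cdot|$ is $m$-dimensional volume. The next result is the sharp form, in terms of valency, of [Br, Theorem 1.9].
\begin{Th}\label{convex}
Let $f\in\Or$ and $p_{f}(r)\leq p$. Let $\omega\subset V$ be measurable with $\lambda=|\omega|/|V|\in(0,1)$, and put $\beta=(1-\lambda)^{1/m}$. Then
\begin{equation}\label{cv}
\sup_{V}|f|\leq\Theta_{p}\left(\frac{1+\varphi_{r}(\beta)}{1-\varphi_{r}(\beta)}\right)\sup_{\omega}|f|
\leq\left(\frac{4mA(r)|V|}{|\omega|}\right)^{p}\sup_{\omega}|f| .
\end{equation}
For every integer $p$ and all $n,m,r,\lambda$, the constant in the first inequality is the best possible in the class $v_{f}(r)\leq p$. When $m\leq n$ this remains true if $V$ is required to lie in $\Rl^{n}$.
\end{Th}
For polynomials one may let $r\to\infty$, and (\ref{bg}) is recovered.

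Combining Theorem \ref{main} with the localization lemma of Nazarov, Sodin and Volberg [NSV1], we also get a sharp dimension-free inequality. It strengthens the analytic version [Br, Theorem 1.11] of Bourgain's inequality [B]. Its limiting case $r=\infty$ is the sharp inequality for polynomials in [NSV1, \S2].
\begin{Th}\label{free}
Let $f\in\Or$ and $p_{f}(r)\leq p$. Let $\mu$ be a probability measure on $V$ with a logarithmically concave density. Then for $t>0$ and $\alpha>1$
\begin{equation}\label{fr}
\mu\bigl\{|f|>\Theta_{p}(\xi_{r}(1-1/\alpha))\,t\bigr\}\leq\bigl(\mu\{|f|>t\}\bigr)^{\alpha} .
\end{equation}
For integer $p$ the factor $\Theta_{p}(\xi_{r}(1-1/\alpha))$ cannot be decreased. Furthermore, for every $\sigma>0$,
\begin{equation}\label{tail}
\mu\Bigl\{|f|>\sigma\int_{V}|f|\,d\mu\Bigr\}\leq\exp\left(1-\frac{(\sigma/e)^{1/p}}{4A(r)}\right).
\end{equation}
\end{Th}

\section{Proofs of Theorems \ref{dist} and \ref{main}.}
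{\bf 2.1.} We first collect three auxiliary facts. We write
$$
k(z)=\frac{z}{(1-z)^{2}},\qquad K(\rho)=-k(-\rho)=\frac{\rho}{(1+\rho)^{2}} .
$$
The Koebe function $k$ maps $\Di$ conformally onto $\Co\setminus(-\infty,-1/4]$, and it maps the upper half of $\Di$ onto the upper half-plane.

\smallskip\noindent
{\bf The star function and mean valency.}
Let $g$ be nonconstant and holomorphic near $\overline{\Di}$, and put $u=\log|g|$. Let $\nu(t,R)$ be the mean, over the circle $|w|=R$, of the number of roots of $g=w$ in $|z|<t$. Put
$$
N(\rho,R)=\frac{1}{2\pi}\int_{-\pi}^{\pi}\max\{u(\rho e^{i\phi}),\log R\}\,d\phi .
$$
The mean of $\log|\zeta-w|$ over $|w|=R$ is $\log\max\{|\zeta|,R\}$. So averaging Jensen's formula for $g-w$ gives Cartan's identity
\begin{equation}\label{cartan}
N(1,R)-N(\rho,R)=\int_{\rho}^{1}\nu(t,R)\,\frac{dt}{t}\qquad(0<\rho<1).
\end{equation}

The star function of $u$ is
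$$
u^{*}(\rho e^{i\theta})=\sup_{|E|=2\theta}\int_{E}u(\rho e^{i\phi})\,d\phi\qquad(0<\rho\leq1,\ 0\leq\theta\leq\pi),
$$
where $E$ runs over measurable subsets of $[-\pi,\pi]$. We use the following theorem of Baernstein [Ba, Theorem A]: {\em the star function of a function subharmonic in an annulus centered at $0$ is subharmonic in the open upper half of that annulus.} Thus $u^{*}$ is subharmonic in $\Di^{+}=\{z\in\Di:\operatorname{Im}z>0\}$.

Suppose that $g(0)=1$. Then $u$ is a continuous function plus finitely many terms $\log|z-a_{j}|$ with $a_{j}\neq0$. Hence $\rho\mapsto u(\rho e^{i\cdot})$ is a continuous map of $[0,1]$ into $L^{1}[-\pi,\pi]$. It follows that $u^{*}$ is continuous on $\overline{\Di^{+}}$ if we set $u^{*}(0)=0$.

\begin{Lm}\label{neumann}
If $g$ is mean $p$-valent in $\Di$, then
$$
u^{*}(e^{i\theta})-u^{*}(\rho e^{i\theta})\leq2\pi p\log(1/\rho)\qquad(0<\rho<1,\ 0<\theta<\pi).
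$$
\end{Lm}
{\bf Proof.} Let $0<\rho\leq1$, $|E|=2\theta$ and $t\in\Rl$. Then
$$
\int_{E}u(\rho e^{i\phi})\,d\phi\leq2\pi N(\rho,e^{t})-(2\pi-2\theta)t .
$$
Equality holds if $u\geq t$ on $E$ and $u\leq t$ off $E$, and such a pair $E,t$ exists. Therefore
$$
u^{*}(\rho e^{i\theta})=\min_{t\in\Rl}\bigl\{2\pi N(\rho,e^{t})-(2\pi-2\theta)t\bigr\}.
$$
Take the $t$ which gives the minimum at radius $\rho$ and use it at radius $1$. Since $\nu\leq p$, the lemma follows from (\ref{cartan}). \hfill$\Box$

\smallskip\noindent
{\bf A Remez inequality for logarithmic measure.}
The next proof closes the gaps of a set, as in the usual proofs of the Remez inequality, but does so in the logarithmic scale.
\begin{Lm}\label{log}
Let $Q(x)=\prod_{j}|1-x/x_{j}|^{\alpha_{j}}$ be a finite product with $x_{j}>0$, $\alpha_{j}\geq0$ and $\sum\alpha_{j}=p$. If $p$ is an integer, assume that all the $\alpha_{j}$ are integers. Let $F\subset(0,\infty)$ be measurable with $\int_{F}dx/x\geq\log(1/\gamma)$, where $0<\gamma<1$. Then
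$$
\Theta_{p}\left(\frac{1+\gamma}{1-\gamma}\right)\sup_{F}Q\geq1 .
$$
\end{Lm}
{\bf Proof.} Put $\varepsilon=\sup_{F}Q>0$. We may assume that $\varepsilon<1$. We may also enlarge $F$ to $\{x>0:Q(x)\leq\varepsilon\}$, which is a compact subset of $(0,\infty)$. Define
$$
\Lambda(x)=\exp\int_{F\cap(0,x]}\frac{dy}{y} .
$$
This function is continuous, nondecreasing, and constant on each interval complementary to $F$. Hence $\Lambda(F)\supset[1,1/\gamma]$.

For $x>0$ the number $\Lambda(x)/\Lambda(x_{j})$ lies between $1$ and $x/x_{j}$. Consequently the function $\widetilde Q(y)=\prod_{j}|1-y/\Lambda(x_{j})|^{\alpha_{j}}$ satisfies $\widetilde Q(\Lambda(x))\leq Q(x)$. Thus $\widetilde Q\leq\varepsilon$ on $[1,1/\gamma]$, while $\widetilde Q(0)=1$.

Put $\xi=\frac{1+\gamma}{1-\gamma}$. If $p$ is an integer, then $\widetilde Q$ is the modulus of a real polynomial of degree $p$, and Chebyshev's inequality gives $1\leq\varepsilon T_{p}(\xi)$. In general, let $\Gamma$ be the Green function of $\overline{\Co}\setminus[1,1/\gamma]$ with pole at infinity. The function $\log\widetilde Q-p\Gamma$ is subharmonic off $[1,1/\gamma]$ and bounded near infinity. By the maximum principle it is at most $\log\varepsilon$. Since $e^{\Gamma(0)}=\xi+\sqrt{\xi^{2}-1}$, the lemma follows. \hfill$\Box$

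\smallskip\noindent
{\bf Chords of a disk.}
A real line in $\Co^{n}$ need not pass through the center of the disk which its complexification cuts out of the ball. So we have to consider all chords of a disk. The following lemma says that the diameter is the worst one.
\begin{Lm}\label{chord}
Let $\zeta_{0}\neq\zeta_{1}$ and $|\zeta_{0}|,|\zeta_{1}|\leq\delta:=1/r$. Put
$$
\zeta(\tau)=\zeta_{0}+\tau(\zeta_{1}-\zeta_{0}),\qquad
q(\tau)=\left|\frac{\zeta(\tau)-\zeta_{0}}{1-\bar\zeta_{0}\zeta(\tau)}\right| .
$$
Then
$$
\frac{d}{d\tau}\log K(q(\tau))\geq\frac{d}{d\tau}\log\varphi_{r}(\tau)\qquad(0<\tau\leq1),
$$
and the right-hand side is positive and decreasing in $\tau$.
\end{Lm}
{\bf Proof.} Since $K'(q)/K(q)=\frac{1-q}{q(1+q)}$, differentiation gives
\begin{equation}\label{der}
\frac{d}{d\tau}\log K(q(\tau))=\frac{1}{\tau}\cdot\frac{1-q(\tau)}{1+q(\tau)}\cdot
\operatorname{Re}\frac{1-|\zeta_{0}|^{2}}{1-\bar\zeta_{0}\zeta(\tau)} .
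\end{equation}
We estimate the last two factors separately.

The pseudohyperbolic distance $q(1)$ between $\zeta_{0}$ and $\zeta_{1}$ is at most $2\delta/(1+\delta^{2})$. Hence
$$
\frac{1}{q(\tau)}=\frac{1}{\tau}\left|\frac{1-\bar\zeta_{0}\zeta_{1}}{\zeta_{1}-\zeta_{0}}+(1-\tau)\bar\zeta_{0}\right|
\geq\frac{1}{\tau}\left(\frac{1+\delta^{2}}{2\delta}-(1-\tau)\delta\right).
$$
In other words,
\begin{equation}\label{first}
q(\tau)\leq q_{0}(\tau):=\frac{2\delta\tau}{1-\delta^{2}+2\delta^{2}\tau} .
\end{equation}

Next put $w=(1-\bar\zeta_{0}\zeta_{1})/(1-|\zeta_{0}|^{2})$ and $L=(1+\delta^{2})/(1-\delta^{2})$. The point $w$ lies in the closed disk having as a diameter the segment with endpoints $(1\pm\delta|\zeta_{0}|)/(1-|\zeta_{0}|^{2})$. This segment is contained in $(0,L]$. So $1-\tau+\tau w$ is a nonzero point of the closed disk with diameter $[0,1-\tau+\tau L]$. Inversion maps that disk onto a half-plane, and we get
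\begin{equation}\label{second}
\operatorname{Re}\frac{1-|\zeta_{0}|^{2}}{1-\bar\zeta_{0}\zeta(\tau)}
=\operatorname{Re}\frac{1}{1-\tau+\tau w}\geq\frac{1}{1-\tau+\tau L} .
\end{equation}

Both (\ref{first}) and (\ref{second}) are equalities when $\zeta_{0}=\delta$ and $\zeta_{1}=-\delta$. Thus (\ref{der}) is at least
$$
\frac{d}{d\tau}\log K(q_{0}(\tau))=\frac{1}{\tau}\cdot\frac{1-q_{0}(\tau)}{1+q_{0}(\tau)}\cdot\frac{1}{1-\tau+\tau L},
$$
which is a product of positive decreasing functions. Finally,
$$
K(q_{0}(\tau))=\frac{2r\tau(r^{2}-1+2\tau)}{(r+1)^{2}(r-1+2\tau)^{2}}
$$
is a constant multiple of $\varphi_{r}(\tau)$. \hfill$\Box$

\medskip
{\bf 2.2. Proof of Theorem \ref{dist}.}
We may suppose that $g$ is not constant.

{\em Step 1: reduction.} Consider $g(\kappa z+\eta)$, where $0<\kappa<1-|\eta|$ and $g(\eta)\neq0$. This function is holomorphic near $\overline{\Di}$, is mean $p$-valent in $\Di$, and does not vanish at $0$. For $(\kappa,\eta)$ close to $(1,0)$, its zeros in $\overline{\Di}$ are the points $(a_{j}-\eta)/\kappa$, and they lie in $\Di$. The corresponding functions $h$ and $H$ converge to the original ones as $(\kappa,\eta)\to(1,0)$. So we may assume that $g$ is holomorphic near $\overline{\Di}$, has no zeros on the unit circle, and satisfies $g(0)=1$. Put $u=\log|g|$.

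{\em Step 2: the comparison function.} Let
$$
G(z)=(1+4k(z))^{p-s}\prod_{j=1}^{s}\left(1+\frac{k(z)}{K(\rho_{j})}\right),\qquad U=\log|G| .
$$
Here
$$
1+4k(z)=\left(\frac{1+z}{1-z}\right)^{2},\qquad
1+\frac{k(z)}{K(\rho_{j})}=\frac{(z+\rho_{j})(1+\rho_{j}z)}{\rho_{j}(1-z)^{2}} .
$$
Define
$$
U^{\#}(\rho e^{i\theta})=\int_{-\theta}^{\theta}U(\rho e^{i\phi})\,d\phi\qquad(0\leq\rho\leq1,\ 0\leq\theta\leq\pi).
$$
The function $U$ is a linear combination of terms $\log|1-az|$. So $U^{\#}$ is continuous on $\overline{\Di^{+}}$, for the same reason as $u^{*}$.

In $\Di\setminus(-1,0]$ define $\log G$ by taking the principal logarithms of the factors $1+4k$ and $1+k/K(\rho_{j})$. It is real on $(0,1)$ and tends to $0$ at the origin. Hence
$$
U^{\#}(z)=2\operatorname{Im}\int_{0}^{z}\log G(\zeta)\,\frac{d\zeta}{\zeta}\qquad(z\in\Di^{+}).
$$
Thus $U^{\#}$ is harmonic in $\Di^{+}$, and $\rho\,\partial U^{\#}/\partial\rho=2\operatorname{Im}\log G$.

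Fix $\theta\in(0,\pi)$ and let $\rho\to1$. Then $k(\rho e^{i\theta})$ tends, from the upper half-plane, to $-1/(4\sin^{2}\frac{\theta}{2})<-1/4$. Since $K(\rho_{j})<1/4$, the arguments of $1+4k$ and of each $1+k/K(\rho_{j})$ tend to $\pi$. So $\operatorname{Im}\log G\to\pi p$, and
\begin{equation}\label{model}
U^{\#}(e^{i\theta})-U^{\#}(\rho e^{i\theta})=2\pi p(1-\rho)+o(1-\rho).
\end{equation}

{\em Step 3: $u^{*}\leq U^{\#}$.} The function $W=u^{*}-U^{\#}$ is subharmonic in $\Di^{+}$ and continuous on its closure. It vanishes on $[0,1]$. It also vanishes on $[-1,0]$, because by Jensen's formula
\begin{equation}\label{means}
\int_{-\pi}^{\pi}u(\rho e^{i\phi})\,d\phi=2\pi\sum_{j}\log^{+}\frac{\rho}{\rho_{j}}=\int_{-\pi}^{\pi}U(\rho e^{i\phi})\,d\phi .
\end{equation}

Suppose that $W$ is positive somewhere. Then for some $\varepsilon>0$ the function $W_{\varepsilon}=W-\varepsilon\operatorname{Im}z$ has a positive maximum on $\overline{\Di^{+}}$. By the maximum principle this maximum is attained at a point $e^{i\theta}$ with $0<\theta<\pi$. But Lemma \ref{neumann} and (\ref{model}) give
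$$
W_{\varepsilon}(e^{i\theta})-W_{\varepsilon}(\rho e^{i\theta})\leq-\varepsilon(1-\rho)\sin\theta+o(1-\rho),
$$
which is negative for $\rho$ close to $1$. This contradiction shows that $W\leq0$.

{\em Step 4: the Poisson integral.} Let $E$ be a set of measure $2\theta$ in $\Rl/2\pi\mathbb Z$. Apply Step 3 on the unit circle to $E$ and to its complement, and use (\ref{means}). This gives
\begin{equation}\label{arcs}
\int_{|\phi-\pi|<\theta}U(e^{i\phi})\,d\phi\leq\int_{E}u(e^{i\phi})\,d\phi\leq\int_{|\phi|<\theta}U(e^{i\phi})\,d\phi .
\end{equation}
The Poisson kernel $P_{\rho}$ is even and decreasing on $[0,\pi]$. Hence for every integrable $v$,
$$
\int_{-\pi}^{\pi}v(\phi)P_{\rho}(\phi-\psi)\,d\phi=P_{\rho}(\pi)\int_{-\pi}^{\pi}v\,d\phi
+\int_{0}^{\pi}|P_{\rho}'(\theta)|\int_{|\phi-\psi|<\theta}v(\phi)\,d\phi\,d\theta .
$$
By (\ref{means}) and (\ref{arcs}), the Poisson integral of $u$ at $\rho e^{i\psi}$ therefore lies between the Poisson integrals of $U$ at $-\rho$ and at $\rho$.

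The function $h$ has no zeros in $\overline{\Di}$, and $|h|=|g|$ on the unit circle. So the Poisson integral of $u$ is $\log|h|$. On the unit circle we also have $|G|=|H|/\prod\rho_{j}=|h(0)H|$. So the Poisson integral of $U$ is $\log|h(0)H|$. This proves (\ref{hay}).

{\em Step 5: sharpness.} For integer $p$ take
$$
g=(1+4k)^{p-s}\prod_{j=1}^{s}\bigl(\rho_{j}+(1+\rho_{j})^{2}k\bigr).
$$
This is a polynomial of degree $p$ in a univalent function, so it is $p$-valent. Its zeros are the points $-\rho_{j}$, and $h=H$. \hfill$\Box$

\medskip
{\bf 2.3. Proofs of Theorem \ref{main} and Corollary \ref{simple}.}
Theorem \ref{dist} allows us to compare $g$ with a function of the type considered in Lemma \ref{log}. Let $g$ be as in that theorem, with $g(0)\neq0$. For $|z|=\rho$ we have
$$
\left|\frac{z-a_{j}}{1-\bar a_{j}z}\right|\geq\frac{|\rho-\rho_{j}|}{1-\rho\rho_{j}},\qquad
1-\frac{K(\rho)}{K(\rho_{j})}=\frac{(\rho_{j}-\rho)(1-\rho\rho_{j})}{\rho_{j}(1+\rho)^{2}} ,
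$$
and $1-4K(\rho)=(1-\rho)^{2}/(1+\rho)^{2}$. So the lower bound in (\ref{hay}) yields
\begin{equation}\label{minmod}
|g(z)|\geq|g(0)|\,Q(K(|z|)),\qquad
Q(x)=|1-4x|^{p-s}\prod_{j=1}^{s}\left|1-\frac{x}{K(\rho_{j})}\right| .
\end{equation}

The remaining results are deduced from the following one-sided estimate.
\begin{Prop}\label{ray}
Let $f\in\Or$ and $p_{f}(r)\leq p$. Let $x\neq y$ be points of $\Bb$, and let $0<\beta<1$. Suppose that $|f(x+\tau(y-x))|\leq M$ for all $\tau$ in a set $E\subset[0,1]$ of measure at least $1-\beta$. Then $|f(x)|\leq\Theta_{p}(\xi_{r}(\beta))M$.
\end{Prop}
{\bf Proof.} We may assume that $f(x)\neq0$ and that $E$ is closed. Let $l$ be the complex line through $x$ and $y$, and let $b$ be its distance from the origin. The sets $l\cap B_{c}(0,r)$ and $l\cap\Bb$ are concentric disks of radii $\sqrt{r^{2}-b^{2}}$ and $\sqrt{1-b^{2}}$. The ratio of the second radius to the first is at most $1/r$. Identify the larger disk with $\Di$ by a complex affine map. Then $x$ and $y$ become points $\zeta_{0}$ and $\zeta_{1}$ as in Lemma \ref{chord}.

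Let $g$ be the function $f|_{l}$ expressed in the variable $z=(\zeta-\zeta_{0})/(1-\bar\zeta_{0}\zeta)$. It is mean $p$-valent in $\Di$, and $g(0)=f(x)$. The point $x+\tau(y-x)$ corresponds to a point with $|z|=q(\tau)$. So (\ref{minmod}) shows that
$$
Q\leq M/|f(x)|\quad\mbox{on}\quad F=\{K(q(\tau)):\tau\in E,\ \tau>0\}.
$$
By Lemma \ref{chord}, the map $\tau\mapsto K(q(\tau))$ is strictly increasing, and
$$
\int_{F}\frac{dt}{t}\geq\int_{E}(\log\varphi_{r})'\,d\tau\geq\int_{\beta}^{1}(\log\varphi_{r})'\,d\tau=\log\frac{1}{\varphi_{r}(\beta)} .
$$
The second inequality holds because $(\log\varphi_{r})'$ is positive and decreasing. It remains to apply Lemma \ref{log} with $\gamma=\varphi_{r}(\beta)$. \hfill$\Box$

\smallskip
We can now prove Theorem \ref{main}. An interior point $x$ of $I$ divides $I$ into two intervals. In at least one of them $\omega$ has relative measure at least $\lambda$. Apply Proposition \ref{ray} to that interval, with $\beta=1-\lambda$, and take the supremum over $x$. This gives (\ref{sharp}).

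To see that equality occurs, note the identity
\begin{equation}\label{koebe}
\varphi_{r}\left(\frac{1-\zeta}{2}\right)=\frac{k(1/r)-k(\zeta/r)}{k(1/r)-k(-1/r)} .
\end{equation}
It shows that the left-hand side is univalent in $|\zeta|<r$. For an integer $p$ and $0<\beta<1$, put $\gamma=\varphi_{r}(\beta)$ and
\begin{equation}\label{extr}
f_{\beta}(z_{1},\dots,z_{n})=T_{p}\left(\frac{1+\gamma-2\varphi_{r}((1-z_{1})/2)}{1-\gamma}\right).
\end{equation}
On every complex line the coordinate $z_{1}$ is either injective or constant. Hence $f_{\beta}\in\Or$ and $v_{f_{\beta}}(r)\leq p$.

Let $e_{1}$ be the first coordinate vector. As $\tau$ increases from $0$ to $\beta$, the value $f_{\beta}((1-2\tau)e_{1})$ decreases from $T_{p}(\xi_{r}(\beta))$ to $1$. For $\beta\leq\tau\leq1$ it stays in $[-1,1]$. So with $\beta=1-\lambda$ we have equality in (\ref{sharp}) for $I=[-1,1]e_{1}$ and $\omega=[-1,1-2\beta]e_{1}$. Theorem \ref{main} is proved.

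For Corollary \ref{simple}, a direct computation gives
\begin{equation}\label{oneminus}
1-\varphi_{r}(1-\lambda)=\lambda\,\frac{(r-1)^{2}(r^{2}-1+2\lambda)}{(r^{2}+1)(r+1-2\lambda)^{2}}\geq\frac{\lambda}{A(r)} .
\end{equation}
Writing $\xi=\xi_{r}(1-\lambda)$, we obtain
\begin{equation}\label{crude}
\xi+\sqrt{\xi^{2}-1}\leq2\xi\leq\frac{4}{1-\varphi_{r}(1-\lambda)}\leq\frac{4A(r)}{\lambda} .
\end{equation}
This proves the stated inequality. For integer $p$ we have $T_{p}(\xi)\leq\frac12(2\xi)^{p}$, which gives the factor $1/2$. Finally, (\ref{oneminus}) shows that $T_{p}(\xi)\sim\frac12(4A(r)/\lambda)^{p}$ as $\lambda\to0$. So the constant cannot be improved. \hfill$\Box$

\section{Chebyshev Degree and Mean Valency.}
{\bf Proof of Proposition \ref{degree}.}
(a) Theorem \ref{main} and the definition of $c(r)$ give
$$
\sup_{I}|f|\leq(4/\lambda)^{c(r)p}\sup_{\omega}|f|
$$
for every $p>p_{f}(r)$. The case $|\omega|=|I|$ is trivial by continuity. This proves the upper bound.

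The lower bound is an averaged form of the usual Jensen estimate for the number of zeros. Let $l$ be a complex line which meets $B_{c}(0,t)$ and on which $f$ is not constant. Identify $l\cap B_{c}(0,1)$ with $\Di$ by a complex affine map. Then $l\cap B_{c}(0,t)$ lies in $\{|\zeta|<t\}$.

Let $M$ be the maximum of $|f|$ on $\overline{\Di}$. Apply (\ref{br}) to a radius ending at a point of maximum, with $\omega$ the inner half of that radius. We obtain a point $\zeta_{0}$ with $|\zeta_{0}|\leq1/2$ and $M\leq8^{d_{f}}|f(\zeta_{0})|$.

Let $g$ be the function $f|_{l}$ in the variable $z=(\zeta-\zeta_{0})/(1-\bar\zeta_{0}\zeta)$. The disk $|\zeta|<t$ is mapped into $|z|<t'$, where $t'=(1+2t)/(2+t)$. By (\ref{cartan}) and the subharmonicity of $\log\max\{|g|,R\}$,
$$
\nu(t',R)\log\frac{1}{t'}\leq N(1,R)-N(t',R)\leq\log\frac{\max\{M,R\}}{\max\{|g(0)|,R\}}\leq d_{f}\log8 .
$$
Since $\log(1/t')\geq1-t'\geq(1-t)/3$ and $3\log8<7$, we get $p_{f}(t)\leq7d_{f}/(1-t)$.

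(b) Fix $\lambda$ and an integer $p$, and put $\xi=\xi_{r}(1-\lambda)$. For the function (\ref{extr}) with $\beta=1-\lambda$, and for the sets $I$, $\omega$ chosen there, the ratio $\sup_{I}|f|/\sup_{\omega}|f|$ equals
$$
T_{p}(\xi)\geq\tfrac12\exp(p\operatorname{arccosh}\xi).
$$
This ratio can be approached by polynomials $f$ with $v_{f}(r)\leq p$. Indeed, for $0<\kappa<1$ the function $\varphi_{r}((1-\kappa\zeta)/2)$ is univalent in $|\zeta|<r/\kappa$. By Hurwitz's theorem its Taylor polynomials of high degree are univalent in $|\zeta|<r$. Substitute them for $\varphi_{r}((1-z_{1})/2)$ in (\ref{extr}), and let $\kappa\to1$.

So any constant $C$ such that $d_{f}\leq Cv_{f}(r)$ for all polynomials $f$ satisfies
$$
Cp\log(4/\lambda)\geq p\operatorname{arccosh}\xi-\log2 .
$$
Letting $p\to\infty$ and taking the supremum over $\lambda$ gives $C\geq c(r)$. For the last assertion of (b), apply what has been proved with $\frac{1+r}{2}$ in place of $r$.

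(c) The quotient in the definition of $c(r)$ tends to $1$ as $\lambda\to0$, so $c(r)\geq1$. The bound $c(r)\leq1+\log_{4}A(r)$ follows from (\ref{crude}).

Now let $r\to1$. From (\ref{oneminus}),
$$
\frac{4}{1-\varphi_{r}(1-\lambda)}\leq\left(\frac{4}{\lambda}\right)^{2}\frac{(r^{2}+1)(r+1)^{2}}{8(r-1)^{2}} .
$$
Together with (\ref{crude}) this gives $c(r)\leq\log_{2}\frac{1}{r-1}+O(1)$. On the other hand, for fixed $\lambda<1$, (\ref{oneminus}) gives $\operatorname{arccosh}\xi_{r}(1-\lambda)=2\log\frac{1}{r-1}+O(1)$. Hence
$$
\liminf_{r\to1}\frac{c(r)}{\log\frac{1}{r-1}}\geq\frac{2}{\log(4/\lambda)} .
$$
Letting $\lambda\to1$ completes the proof. \hfill$\Box$

\section{Proofs of Theorems \ref{convex} and \ref{free}.}
{\bf Proof of Theorem \ref{convex}.}
We choose a ray as in [BG]. Put $M=\sup_{\omega}|f|$, and let $x$ be a point of the relative interior of $V$. For $y$ in the relative boundary of $V$, let
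$$
E_{y}=\{\tau\in[0,1]:|f(x+\tau(y-x))|\leq M\}.
$$
In polar coordinates centered at $x$, the normalized volume on $V$ is the product of $m\tau^{m-1}d\tau$ and a probability measure in $y$. Hence for some $y$,
$$
1-\beta^{m}=\lambda\leq\int_{E_{y}}m\tau^{m-1}\,d\tau\leq1-(1-|E_{y}|)^{m} .
$$
So $|E_{y}|\geq1-\beta$, and Proposition \ref{ray} gives $|f(x)|\leq\Theta_{p}(\xi_{r}(\beta))M$. This proves the first inequality in (\ref{cv}). The second follows from (\ref{crude}), applied with $1-\beta\geq\lambda/m$ in place of $\lambda$.

To prove sharpness, fix an $(m-1)$-dimensional real subspace of $\Co^{n}=\Rl^{2n}$ orthogonal to $e_{1}$. If $m\leq n$, choose it inside $\Rl^{n}$. Let $D$ be its closed unit ball. For $0<\varepsilon<1$, let $V_{\varepsilon}$ be the cone with vertex $(1-\varepsilon)e_{1}$ and base $-(1-\varepsilon)e_{1}+\varepsilon D$. Then $V_{\varepsilon}\subset B_{c}(0,1)$.

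Let $\omega_{\varepsilon}$ be the complement in $V_{\varepsilon}$ of the image of $V_{\varepsilon}$ under the homothety with ratio $\beta$ centered at the vertex. Then $|\omega_{\varepsilon}|/|V_{\varepsilon}|=\lambda$. As $\varepsilon\to0$, the sets $V_{\varepsilon}$ and $\overline{\omega}_{\varepsilon}$ converge in the Hausdorff metric to $[-1,1]e_{1}$ and $[-1,1-2\beta]e_{1}$. So the function (\ref{extr}) satisfies
$$
\sup_{V_{\varepsilon}}|f_{\beta}|\Big/\sup_{\omega_{\varepsilon}}|f_{\beta}|\longrightarrow T_{p}(\xi_{r}(\beta)).
$$
This proves the theorem. \hfill$\Box$

\smallskip\noindent
{\bf Proof of Theorem \ref{free}.}
We follow the argument of [NSV1, \S2]. It uses the following result, which is the Proposition in [NSV1, \S1] together with the remark at the end of that section.

{\em Let $\mu$ be a probability measure with logarithmically concave density on a convex body $V$. Let $E\subset V$ be closed and let $\alpha>1$. Let $E_{\alpha}$ be the set of $x\in E$ such that $|E\cap J|\geq(1-1/\alpha)|J|$ for every interval $J$ with $x\in J\subset V$. Then $\mu(E_{\alpha})\leq\mu(E)^{\alpha}$.}

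Put $C=\Theta_{p}(\xi_{r}(1-1/\alpha))$. Take $t'>t$ and $E=\{x\in V:|f(x)|\geq t'\}$. If $x\in E\setminus E_{\alpha}$, then $x$ lies in an interval $J\subset V$ in which the set $\{|f|<t'\}$ has relative measure greater than $1/\alpha$. Theorem \ref{main} then gives $|f(x)|\leq Ct'$. The same bound is trivial for $x\in V\setminus E$. Hence
$$
\mu\{|f|>Ct'\}\leq\mu(E_{\alpha})\leq\bigl(\mu\{|f|>t\}\bigr)^{\alpha}.
$$
Letting $t'$ decrease to $t$ gives (\ref{fr}).

For (\ref{tail}), put $\alpha=(\sigma/e)^{1/p}/(4A(r))$. We may assume that $\alpha>1$ and that $f\not\equiv0$ on $V$. By (\ref{crude}), $C\leq\sigma/e$. Take $t=e\int_{V}|f|\,d\mu$, so that $\mu\{|f|>t\}\leq1/e$. Then (\ref{fr}) bounds the left-hand side of (\ref{tail}) by $e^{-\alpha}$.

It remains to show that $C$ cannot be decreased when $p$ is an integer. Take $f=f_{\beta}$ with $\beta=1-1/\alpha$, and take $t=1$. Let $V=\{(1-2\tau)e_{1}:0\leq\tau\leq1\}$, and let $\mu$ have density proportional to $e^{N\tau}$. Then
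$$
\bigl(\mu\{|f|>1\}\bigr)^{\alpha}=\left(\frac{e^{N\beta}-1}{e^{N}-1}\right)^{\alpha}\leq e^{-N} .
$$
If $C'<C=f(e_{1})$, then $|f|>C'$ for $0\leq\tau<\varepsilon$, with some $\varepsilon>0$ independent of $N$. So $\mu\{|f|>C'\}\geq(e^{N\varepsilon}-1)/(e^{N}-1)$, which exceeds $e^{-N}$ for large $N$. Thus (\ref{fr}) fails with $C'$ in place of $C$. \hfill$\Box$

\section{Concluding Remarks.}
{\bf 5.1.} The exponent can be lowered to the number of zeros, as in [Y] and [FY], but without assuming $(s,p)$-valency. In the setting of Theorem \ref{convex}, let $s\leq p$ be an integer. Suppose that $f$ has at most $s$ zeros in every disk $l\cap B_{c}(0,r)$ on which it does not vanish identically. Then
$$
\sup_{V}|f|\leq\left(\frac{r+1}{r-1}\right)^{4(p-s)}T_{s}(\xi_{r}(\beta))\sup_{\omega}|f| .
$$
Indeed, in the proof of Proposition \ref{ray} we have $q(\tau)\leq2r/(1+r^{2})$. Hence $1-4x\geq(\frac{r-1}{r+1})^{4}$ for $x\in F$. Remove the factor $|1-4x|^{p-s}$ from $Q$. What remains has degree $s$, and we apply Lemma \ref{log} to it (if $s=0$ there is nothing left to estimate). One may always take $s=\lfloor p\rfloor$.

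\smallskip
{\bf 5.2.} Inequality (\ref{minmod}) involves only $|z|$, so it applies to sets which do not lie on a line. Let $g$ be mean $p$-valent in $\Di$, and let $S=\{\rho\in(0,1):\min_{|z|=\rho}|g(z)|\leq1\}$. If $S$ has positive measure and $|g(0)|>1$, then (\ref{minmod}) and Lemma \ref{log} give
$$
|g(0)|\leq\Theta_{p}\left(\coth\left(\frac12\int_{S}\frac{1-\rho}{\rho(1+\rho)}\,d\rho\right)\right).
$$

\smallskip
{\bf 5.3.} The constants in Theorems \ref{main}, \ref{convex} and \ref{free} are optimal for integer $p$, in the class of all admissible sets and measures. We do not claim optimality for nonintegral $p$, or for an individual body $V$. For example, suppose that $V\subset\overline{B}_{c}(x,\varepsilon)$ and $B_{c}(x,R)\subset B_{c}(0,r)$ with $R>\varepsilon$. By rescaling, $r$ may then be replaced by $R/\varepsilon$ in all the constants. So for integer $p$, on small bodies the constant in (\ref{cv}) approaches the one in (\ref{bg}) for polynomials of degree $p$.

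\end{document}
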